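\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\dist}{\mathcal{D}}
\newcommand{\val}{\mathtt{val}}
\newcommand{\Reach}{\mathtt{Reach}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{The Exact Memory Growth Rate for Reachability\\ in Countable Stochastic 2-Player Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much memory Maximizer needs in countable stochastic 2-player reachability games. Kiefer, Mayr, Shirmohammadi and Totzke proved that a step counter plus finite private memory can be useless. We let the memory grow, so that a step counter and $f(t)$ memory modes are available at time $t$. We prove that this always suffices for $\eps$-optimal play if and only if $\sum_t 1/f(t)<\infty$.

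The lower bound holds in a single turn-based game, simultaneously for all $f$ with a divergent sum. In this game Maximizer has only binary choices and can win almost surely from every state, yet $t\log t$ private modes do not guarantee him any positive probability of winning.

The upper bound needs only public memory. It holds in all countable concurrent games, for all parity objectives, uniformly in the start state, and also for almost sure winning. If Minimizer has finite action sets, then every $f$ that tends to infinity suffices for parity objectives from a given start state.
\end{abstract}

\section{Introduction}\label{sec:intro}

We consider zero-sum stochastic games between Maximizer (he) and Minimizer (she), with countably many states and actions. We first describe what is known about the memory that Maximizer needs, and then our results. Section~\ref{sec:prelim} has the formal definitions.

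In the model of \citet{Shapley}, the players choose actions simultaneously, and these actions determine the distribution of the next state. In a \emph{turn-based} game at most one player has a choice at each state. The \emph{strategy complexity} of an objective is the memory and randomization needed to come within $\eps$ of the value. One usually separates a \emph{step counter}, which only tells the time, from general-purpose memory. If the latter is updated at random, then it may help to keep it \emph{private}, i.e., hidden from the opponent. Our lower bound is for turn-based games and private memory, and our upper bounds are for concurrent games and public memory.

\subsection*{The Reachability Objective}

In a reachability game Maximizer wants to visit a target state. Memoryless $\eps$-optimal strategies exist in countable Markov decision processes \citep{Ornstein}. For a fixed start state, they also exist in countable games with finite action sets \citep{Secchi}, and it is enough that Minimizer's action sets are finite \citep{FPS,KMST}.

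The main theorem of \citet[Theorem~2]{KMST} shows that this fails badly once Minimizer has infinite action sets. They construct a turn-based game in which Maximizer has at most two choices per state and can win almost surely from everywhere, but where Minimizer can push the winning probability arbitrarily close to $0$ against any strategy with a step counter and finitely many private memory modes. Their game nests variants of the Big Match, with one level of nesting for each memory mode. The later upper bounds of \citet{KMSTBuchi} for B\"uchi objectives assume finite Minimizer action sets. We know of no stronger lower bound, and of no upper bound that covers all reachability games.

Infinite memory can be measured by how fast the number of modes grows with time. This has been done for finite games with mean-payoff objectives \citep{HIK}, where $O(\log t)$ public modes suffice for the first $t$ steps \citep{HIN}. Let us call a strategy an \emph{$f$-memory strategy} if it uses a step counter and at most $f(t)$ modes at time $t$. The theorem of Kiefer et al.\ rules out bounded $f$. It leaves three questions.
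\begin{description}
\item[Q1.] Is slowly growing memory enough for reachability?
\item[Q2.] Is there any $f$ that is enough for all games? Storing the whole history is not an option, since there can be infinitely many histories of each length.
\item[Q3.] By \citet[Remark~1]{KMST}, bounded $f$ also fails for co-B\"uchi objectives in \emph{finitely} branching games. What growth is needed there?
\end{description}

\subsection*{Our Contribution}

Our main result answers Q1 and Q2 by an exact criterion. It makes no assumption on $f$, not even monotonicity.

\begin{theorem}\label{thm:main}
For every $f:\N\to\N\setminus\{0\}$ the following are equivalent.
\begin{enumerate}
\item $\sum_t 1/f(t)<\infty$.
\item In every countable concurrent game with a parity objective, and for every $\eps>0$, Maximizer has a public $f$-memory strategy that is $\eps$-optimal from every state, and that wins almost surely from every state from which this is possible.
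\item In every countable turn-based reachability game where Maximizer has at most two choices per state and all states are almost surely winning, he has, from every state, a private $f$-memory strategy that guarantees a positive winning probability.
\end{enumerate}
\end{theorem}

Here a guarantee is an infimum over all Minimizer strategies. The implication $2\Rightarrow3$ is immediate, and $1\Rightarrow2$ is Theorem~\ref{thm:upper}. The implication $3\Rightarrow1$ is Theorem~\ref{thm:lower}, which gives one game that defeats all $f$ with a divergent sum. Its special case of constant $f$ is the theorem of Kiefer et al. In terms of bits, and on top of the step counter, $\log_2t+\log_2\log_2t+O(1)$ private bits can be useless, whereas $\log_2t+(1+\delta)\log_2\log_2t$ public bits are always enough, for every $\delta>0$.

For Q3 the answer is different. If Minimizer has finite action sets, then arbitrarily slow growth suffices for all parity objectives (Theorem~\ref{thm:finite}). Table~\ref{tab:results} collects the bounds.

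\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Objective & finite Minimizer action sets & countable Minimizer action sets\\
\hline\hline
Reachability & $f=1$ suffices \citep{KMST} & iff $\sum_t1/f(t)<\infty$\\
\hline
B\"uchi & $f=2$ suffices \citep{KMSTBuchi} & iff $\sum_t1/f(t)<\infty$\\
\hline
co-B\"uchi, parity & bounded $f$ fails \citep{KMST}; & iff $\sum_t1/f(t)<\infty$\\
 & $f\to\infty$ suffices (Theorem~\ref{thm:finite}) & \\
\hline
\end{tabular}
\caption{When Maximizer always has $\eps$-optimal $f$-memory strategies from a given start state. The last column is by Theorems~\ref{thm:lower} and~\ref{thm:upper}.}
\label{tab:results}
\end{table}

The lower bound needs a new game. In the construction of \citet{KMST}, Minimizer neutralizes the step counter by long delays, and delays give a growing memory time to grow. In our game she tests Maximizer's memory at a constant rate, and a test at time $t$ costs him an amount proportional to $1/f(t)$. We use the infinite Ramsey theorem to stop him from reading useful information off the current state. \citet{BIPTV} used that theorem against a step counter plus finite memory in deterministic total-payoff games.

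The upper bounds combine two known tools: the auxiliary game from the determinacy proof of \citet{Martin} (see also \citealp{MS}), and the positional determinacy of parity games. Together they let Maximizer remember only a winning probability that he has promised to achieve. Promised values are also a familiar state variable in dynamic contracts \citep{SS}. What we need is that the promise can be rounded down at every step without harming progress towards the objective.

\section{Preliminaries and Notations}\label{sec:prelim}

Let $\N=\{0,1,\dots\}$, and let $\dist(X)$ be the set of probability distributions on a countable set~$X$.

\subsection*{Games and Strategies}

A \emph{(concurrent) game} has a countable set $S$ of states and, for each $s\in S$, nonempty countable action sets $A(s)$ for Maximizer and $B(s)$ for Minimizer. At time $t\in\N$, in state $s_t$, the players independently choose actions $a_t$ and $b_t$, and $s_{t+1}$ is drawn from a given distribution $p(s_t,a_t,b_t)\in\dist(S)$. We call $(a_t,b_t,s_{t+1})$ the \emph{outcome} of this step. In a \emph{turn-based} game each state either belongs to one player, who picks one of its successors, or is a random state with a fixed distribution on successors.

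A \emph{strategy} maps each history of states and actions to a distribution over the player's current actions. A start state $s$ and strategies $\sigma$ for Maximizer and $\pi$ for Minimizer induce a probability measure $\Prob_{s,\sigma,\pi}$ on plays.

\subsection*{Objectives, Value and Optimality}

The objective $\Reach(\top)$ consists of the plays that visit the state $\top$. A \emph{parity objective} is given by a coloring of the states with finitely many natural numbers. It consists of the plays whose least infinitely recurring color is even. B\"uchi and co-B\"uchi objectives use the colors $\{0,1\}$ and $\{1,2\}$, respectively. Reachability is a special case of both, since targets may be assumed absorbing.

For an objective $W$ let $\val(s)=\sup_\sigma\inf_\pi\Prob_{s,\sigma,\pi}(W)$. This is the value of the game whenever the value exists. If both players have infinite action sets at the same state, it may be only the lower value; our results hold regardless. A strategy $\sigma$ is \emph{$\eps$-optimal} from $s$ if $\inf_\pi\Prob_{s,\sigma,\pi}(W)\ge\val(s)-\eps$, and \emph{almost surely winning} from $s$ if this infimum is $1$. A state is almost surely winning if it admits such a strategy.

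\subsection*{Strategies with Growing Memory}

Let $f:\N\to\N\setminus\{0\}$. An \emph{$f$-memory strategy} maintains a mode $m_t\in\{0,\dots,f(t)-1\}$, with $m_0=0$. It draws $a_t$ from a distribution that depends only on $(t,s_t,m_t)$, and it draws $m_{t+1}$ from a distribution that depends only on $(t,s_t,m_t,a_t,b_t,s_{t+1})$. By default the memory is \emph{private}: Minimizer sees only states and actions. In our upper bounds the updates are deterministic, so she can compute the mode and the memory is \emph{public}. A strategy is \emph{deterministic} if both its actions and its updates are.

\section{The Ticket Game}\label{sec:game}

A \emph{ticket} is a pair $(x,n)$ of a rational \emph{worth} $x\in(0,1)$ and a \emph{deadline} $n\in\N$. One should think of it as the right to win with probability $x$ within $n$ rounds. A ticket $(x',n')$ \emph{dominates} $(x,n)$ if $x'\ge x$ and $n'\le n$. For a finite set $K$ of tickets, let $K(n)$ be the largest worth of a ticket in $K$ with deadline at most $n$, or $0$ if there is none. A \emph{menu} is a finite set of tickets that contains a ticket of worth at least $1/2$. A menu is \emph{due} if it contains a ticket with deadline $0$.

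\begin{definition}[Ticket game]\label{def:game}
The turn-based game $\game$ has an absorbing target state $\top$. Every menu is a Minimizer state, and the only successor of a due menu is $\top$. From any other menu $M$, a \emph{round} of four steps is played.
\begin{enumerate}
\item Minimizer \emph{offers} any ticket $c$ with a positive deadline (not necessarily from $M$), by moving to the Maximizer state $(M,c)$.
\item Maximizer moves to a Minimizer state $[K]$. Either he \emph{accepts}, and $K=\{c\}$, or he \emph{declines}, and $K$ is the set of tickets in $M$ that $c$ does not dominate.
\item Minimizer moves to a random state $\langle M_0,M_1\rangle$, for any menus $M_0,M_1$ with
\begin{equation}\label{eq:legal}
\tfrac12M_0(n-1)+\tfrac12M_1(n-1)\ \ge\ x\qquad\text{for all }(x,n)\in K.
\end{equation}
\item A fair coin decides whether the next state is $M_0$ or $M_1$. (The two may be equal.)
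\end{enumerate}
Finally, there are Minimizer states $u_0,\dots,u_7$. Each has a transition to every menu, and there are transitions $u_0\to u_1\to\dots\to u_7$. The initial state is $u_0$.
\end{definition}

The game is countable. In step 3 all deadlines in $K$ are positive, so Minimizer always has a legal move.

\begin{theorem}\label{thm:lower}
The ticket game $\game$ has the following properties.
\begin{enumerate}
\item Every Maximizer state has two successors, and every random state is a fair coin toss.
\item Every state is almost surely winning for $\Reach(\top)$.
\item For every $f$ with $\sum_t1/f(t)=\infty$ and every randomized private $f$-memory strategy $\sigma$,
\[
\inf_\pi\Prob_{u_0,\sigma,\pi}(\Reach(\top))=0.
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of items 1 and 2]
Item 1 holds by definition. For item 2, we show by induction on $n$ that from every menu $M$, Maximizer can reach a due menu within $n$ rounds with probability at least $M(n)$. This is clear if $M$ is due or $M(n)=0$, which covers $n=0$.

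Otherwise, take a ticket in $M$ with worth $M(n)$ and deadline at most $n$. Maximizer accepts the offer iff it dominates this ticket. In both cases $K$ contains a ticket $(x,n')$ with $x\ge M(n)$ and $1\le n'\le n$. By \eqref{eq:legal} and monotonicity, $\frac12M_0(n-1)+\frac12M_1(n-1)\ge M(n)$. The induction hypothesis for $M_0$ and $M_1$ completes the step.

Every menu $M$ has some $n$ with $M(n)\ge1/2$. Maximizer plays the corresponding strategy for $n$ rounds, and then starts afresh from the current menu. Each attempt succeeds with conditional probability at least $1/2$, so he wins almost surely. From all other states except $\top$, a menu is reached within eight steps.
\end{proof}

\section{No Good Strategies if the Sum Diverges}\label{sec:lower}

We now prove item 3 of Theorem~\ref{thm:lower}. Fix $f$ with $\sum_t1/f(t)=\infty$ and an $f$-memory strategy~$\sigma$.

The idea is as follows. Maximizer wins by holding on to one ticket. Minimizer hides this ticket in a long ladder of tickets with increasing worths and deadlines, so he has to remember which rung is his. If he settles for a lower rung, he loses some worth. If he takes a higher rung, his deadline recedes far into the future. With $f(t)$ modes he can avoid both errors only near $f(t)$ rungs, and Minimizer uses the coin to move him away from these.

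Choose $r\in\{1,\dots,8\}$ such that the numbers $g_i=f(r+8i+4)$, for $i\in\N$, satisfy $\sum_i1/g_i=\infty$. Minimizer will enter the first menu at time $r$. We group the subsequent rounds into \emph{blocks} of two. Block $i$ begins at time $r+8i$, and Maximizer has $g_i$ modes at the beginning of its second round.

An \emph{$(x,D)$-menu} is a menu all of whose tickets have worth at most $x$ and deadline greater than $D$. The next lemma says that sufficiently late deadlines can be postponed as far as Minimizer likes. It is essential that $\ell'$, $x'$ and $D$ do not depend on $D'$.

\begin{lemma}\label{lem:postpone}
For all $\ell\in\N$, $x\in[1/2,1)$ and $\eta>0$ there are $\ell'>\ell$, $x'\in[1/2,1)$ and $D\in\N$ such that, for every $D'\in\N$, Minimizer has a strategy for the blocks $\ell,\dots,\ell'-1$ with the following property. If block $\ell$ begins at an $(x,D)$-menu, with $\sigma$ in any mode, then with probability at least $1-\eta$ block $\ell'$ begins at an $(x',D')$-menu.
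\end{lemma}

\begin{proof}
\emph{Parameters.} Choose a positive integer $\lambda$ with
\begin{equation}\label{eq:lambda}
\lambda^2\ge\frac4{1-x}\qquad\text{and}\qquad\sqrt{\frac{44}\lambda}+\frac{32}{\lambda(1-x)^2}\le\eta.
\end{equation}
Let $w_i=\lceil\sqrt{g_i}\,\rceil$. Since $g_i\le w_i^2\le4g_i$, the series $\sum_iw_i^{-2}$ diverges, and its terms are at most $1$. So we can choose $\ell'$ such that $I=\{\ell+1,\dots,\ell'-1\}$ satisfies $\lambda^3\le\sum_{i\in I}w_i^{-2}\le2\lambda^3$. Define positive integers
\[
N=\lambda^2\prod_{i\in I}w_i^2,\qquad k_i=\frac N{\lambda^2w_i^2},\qquad d_i=w_ik_i\qquad(i\in I).
\]
Then
\begin{equation}\label{eq:params}
g_ik_i\le w_id_i=\frac N{\lambda^2},\qquad\sum_{i\in I}k_i\ge\lambda N,\qquad\sum_{i\in I}d_i^2\le\frac{2N^2}\lambda.
\end{equation}
Put $x'=1-1/N$, $j_*=\lceil xN\rceil$ and $\bar N=(1+x)N/2$. Since $1\le d_i\le N/\lambda^2\le(1-x)N/4$, we have
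\begin{equation}\label{eq:room}
\bar N-j_*\ge(1-x)N/4\qquad\text{and}\qquad\bar N+d_i<N.
\end{equation}

\medskip
\emph{Ladders and probes.} A set $X=\{n_1<\dots<n_{N-1}\}$ of positive integers defines the menu
\[
M(X)=\{(j/N,\,n_j)\mid1\le j<N\},
\]
which we call a \emph{ladder}. The ticket $(j/N,n_j)$ is its $j$-th \emph{rung}. For $i\in I$ and $1\le j<N$, define the \emph{probe}
\[
c_{i,j}(X)=\bigl(j/N,\ n_{\max\{j-k_i+1,\,1\}}\bigr).
\]
It dominates exactly the rungs $j'$ with $j-k_i<j'\le j$.

Suppose that the second round of block $i$ begins at $M(X)$, with $\sigma$ in mode $m<g_i$, and that Minimizer offers $c_{i,j}(X)$. The probability that $\sigma$ accepts (after updating its mode) depends only on $i,m,X,j$. Let $\tau_X(i,m)$ be the largest $j$ for which this probability is at least $1/2$, or $0$ if there is no such $j$.

There are only finitely many possible tables $\tau_X=(\tau_X(i,m))_{i\in I,\,m<g_i}$. The infinite Ramsey theorem \citep{Ramsey} states that every finite coloring of the $(N-1)$-element subsets of an infinite set is constant on the $(N-1)$-element subsets of some infinite subset. So there are an infinite set $H$ of positive integers and a table $\tau$ such that $\tau_X=\tau$ for all $X\subseteq H$ of size $N-1$.

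The set of numbers that are \emph{guarded} in block $i$ is
\[
G_i=\{j\ge1\mid j\le\tau(i,m)<j+k_i\text{ for some }m<g_i\}.
\]
For block $i$, partition $\N$ into \emph{cells} $\{ed_i,\dots,(e+1)d_i-1\}$, where $e\in\N$. A cell is \emph{full} if it is contained in $G_i$. By \eqref{eq:params} we have $|G_i|\le g_ik_i\le w_id_i$, so at most $w_i$ cells are full. The cell of $0$ is not full, since $0\notin G_i$.

\medskip
\emph{Levels.} The blocks $\ell,\dots,\ell'-1$ have $R=2(\ell'-\ell)$ rounds. For sets of numbers, write $X>Y$ if $\min X>\max Y$. Choose subsets $E_1>\dots>E_R$ of $H$ of size $N-1$, the \emph{early} deadlines, and let $D=\max E_1$. We have now fixed $\ell'$, $x'$ and $D$.

Given $D'$, choose subsets $L_1>\dots>L_R>\{D,D'\}$ of $H$ of size $N-1$, the \emph{late} deadlines. For $1\le\rho\le R$ and $0\le j<N$, let $M_\rho^j$ be the ladder whose deadlines are the $j$ smallest elements of $E_\rho$ and the $N-1-j$ largest elements of $L_\rho$. Thus its rungs $1,\dots,j$ are early and the others are late. Minimizer will ensure that after $\rho$ rounds the play is at some $M_\rho^j$. We call $j$ the \emph{level}. As $M_R^0$ is an $(x',D')$-menu, her aim is to end at level $0$.

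In the first round she offers any ticket of the given $(x,D)$-menu. Whatever the answer, each $(y,n)\in K$ has $n-1\ge\max E_1$, and so $M_1^{j_*}(n-1)\ge j_*/N\ge x\ge y$. Hence she can move to $M_1^{j_*}$, using it for both outcomes of the coin, and she does so.

Now consider a round that begins at $M_\rho^j$, with $\rho<R$. For every level $j'$ we have
\[
M_{\rho+1}^{j'}(n-1)=\begin{cases}j'/N&\text{if }n\in E_\rho,\\(N-1)/N&\text{if }n\in L_\rho.\end{cases}
\]
Suppose that Minimizer offers a rung or a probe of the current ladder. Then only the early tickets in $K$ matter for \eqref{eq:legal}. If these all have worth at most $y/N$, she may toss the coin between any two levels with average $y$. So she has the following moves in a block $i\in I$; the first is also available in block $\ell$. We omit the argument $X$ of the probes.
\begin{description}
\item[Idle.] Offer a rung, and stay at level $j$ whatever the answer.
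\item[Honest offer.] If $j\ge1$, offer $c_{i,j}$. If it is declined, go to level $\max\{j-k_i,0\}$. If it is accepted, toss the coin between the levels $j-d$ and $j+d$, for any integer $d\ge0$ for which both lie in $\{0,\dots,N-1\}$.
\item[Bait.] Offer $c_{i,y}$ for some $y$ with $j+k_i\le y<N$. If it is declined, stay at level $j$. If it is accepted, go to level $0$. This is legal, because $c_{i,y}$ has the deadline of rung $y-k_i+1>j$, which is late.
\end{description}

\medskip
\emph{Minimizer's strategy.} She idles in the second round of block $\ell$. For $\ell<i\le\ell'$, let $J_i$ be the level at the beginning of block $i$, so $J_{\ell+1}=j_*$. Block $i\in I$ is \emph{active} if $0<J_i<\bar N$. In an inactive block she idles twice. In an active block she first makes the honest offer, and there are three cases.
\begin{description}
\item[(A)] The offer is declined. She goes to level $\max\{J_i-k_i,0\}$ and idles in the second round.
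\item[(B)] The offer is accepted and the cell of $J_i$ is full. She tosses the coin with $d=d_i$ and idles in the second round.
\item[(C)] The offer is accepted and the cell of $J_i$ is not full. Let $y$ be the least element of this cell outside $G_i$. She tosses the coin with $d=|J_i-y|$. If the new level is $y$ and $y\ge1$, she uses the second round for the test below. Otherwise she idles.
\end{description}
The \emph{test} at level $y$ is as follows. With probability $1/2$ she makes the honest offer $c_{i,y}$. With probability $1/2$ she guesses a mode $m'<g_i$ uniformly at random; she then offers the bait $c_{i,\tau(i,m')}$ if $\tau(i,m')\ge y+k_i$, and makes the honest offer if not. After an accepted honest offer in a test she uses $d=0$.

The coin tosses in (B) and (C) are legal. We have $d\le d_i$, so $J_i+d<N$ by \eqref{eq:room}. If $J_i\ge d_i$ then $J_i-d\ge0$. If $J_i<d_i$ then we are in case (C) with $y=0$ and $d=J_i$.

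\medskip
\emph{Analysis.} Fix the menu and the mode at the beginning of block $\ell$. For $i\in I$ let $\xi_i$ be the change of level caused by the coin toss in case (B) or (C), and let $\xi_i=0$ if neither case occurs. Given everything before the toss, $\xi_i$ is symmetric, and $|\xi_i|\le d_i$. All other changes of level are downward. So
\begin{equation}\label{eq:drift}
J_{i+1}=J_i+\xi_i-\Delta_i\quad\text{with }\Delta_i\ge0,\qquad\text{and}\qquad\sum_{i\in I}\Ex\Delta_i=j_*-\Ex J_{\ell'}\le N.
\end{equation}
The $\xi_i$ are martingale differences. By Chebyshev's inequality, \eqref{eq:params} and \eqref{eq:room},
\begin{equation}\label{eq:top}
\Prob(J_{\ell'}\ge\bar N)\ \le\ \Prob\Bigl(\sum_{i\in I}\xi_i\ge\bar N-j_*\Bigr)\ \le\ \frac{\sum_{i\in I}d_i^2}{(\bar N-j_*)^2}\ \le\ \frac{32}{\lambda(1-x)^2}.
\end{equation}
Let $\alpha_i,\beta_i,\gamma_i$ be the probabilities that block $i$ is active and falls under case (A), (B), (C), respectively. We show that all three are small on average.

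\begin{claim}\label{claim:AC}
$\sum_{i\in I}k_i(\alpha_i+\gamma_i)\le16N$.
\end{claim}
\begin{proof}[Proof of the claim]
Let $Y_i=\Delta_i+N\cdot\one[J_i>0\text{ and }J_{i+1}=0]$. Level $0$ is never left, so \eqref{eq:drift} gives $\sum_{i\in I}\Ex Y_i\le2N$. If an honest offer is declined in block $i$, then either $\Delta_i=k_i$ or level $0$ is reached, so $Y_i\ge k_i$. This covers case (A).

In case (C) the coin leads to level $y$ with probability at least $1/2$. Suppose that it does. If $y=0$ then $Y_i\ge N\ge k_i$. If $y\ge1$, condition on the history and on Maximizer's modes up to the beginning of the second round, and let $m$ be his current mode. Minimizer's random choices in the test are independent of these, and the current ladder has its deadlines in $H$. Since $y\notin G_i$, one of the following holds.
\begin{itemize}
\item $\tau(i,m)<y$. The honest offer is made with probability at least $1/2$, and it is then declined with probability at least $1/2$. So $Y_i$ has conditional expectation at least $k_i/4$.
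\item $\tau(i,m)\ge y+k_i$. The bait $c_{i,\tau(i,m)}$ is offered with probability at least $1/(2g_i)$, and it is then accepted with probability at least $1/2$. So $Y_i$ has conditional expectation at least $N/(4g_i)$, which is at least $k_i/4$ by \eqref{eq:params}.
\end{itemize}
Hence $\Ex Y_i\ge k_i(\alpha_i+\gamma_i/8)$, and the claim follows.
\end{proof}

In case (B) Maximizer need not lose anything. However, this case is likely only when the distribution of the level is concentrated on a few cells, and the coin then spreads it out.

\begin{claim}\label{claim:B}
$\sum_{i\in I}k_i\beta_i^2\le6N$.
\end{claim}
\begin{proof}[Proof of the claim]
Take an independent copy of the whole random process, and mark its variables with a prime. Let $\Phi_i=\Ex|J_i-J_i'|\in[0,N]$. By \eqref{eq:drift} and the triangle inequality,
\[
\Phi_{i+1}\ \ge\ \Ex|J_i-J_i'+\xi_i-\xi_i'|-2\,\Ex\Delta_i.
\]
Condition on both processes up to just before the first coin toss of block $i$, and let $e=|J_i-J_i'|$. By Jensen's inequality, $|J_i-J_i'+\xi_i-\xi_i'|$ has conditional expectation at least $e$. If both processes are in case (B) and in the same cell, then $e<d_i$, and this conditional expectation equals
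\[
\tfrac12e+\tfrac14(2d_i+e)+\tfrac14(2d_i-e)\ =\ \tfrac12e+d_i\ \ge\ e+\tfrac12d_i.
\]
There are at most $w_i$ full cells. By independence and the Cauchy--Schwarz inequality, this event therefore has probability at least $\beta_i^2/w_i$. As $d_i=w_ik_i$, we obtain
\[
\Phi_{i+1}\ \ge\ \Phi_i+\tfrac12k_i\beta_i^2-2\,\Ex\Delta_i.
\]
Summing over $i\in I$ and using \eqref{eq:drift} gives $\frac12\sum_{i\in I}k_i\beta_i^2\le N+2N$.
\end{proof}

Let $\theta=\Prob(0<J_{\ell'}<\bar N)$. After an inactive block the level never changes, so on this event all blocks in $I$ are active. Thus $\theta\le\alpha_i+\beta_i+\gamma_i$, and hence $\theta^2\le2\beta_i^2+2(\alpha_i+\gamma_i)$, for every $i\in I$. By \eqref{eq:params} and Claims~\ref{claim:AC} and~\ref{claim:B},
\[
\theta^2\lambda N\ \le\ \theta^2\sum_{i\in I}k_i\ \le\ 12N+32N.
\]
So $\theta\le\sqrt{44/\lambda}$. Together with \eqref{eq:top} and \eqref{eq:lambda}, this yields $\Prob(J_{\ell'}\ne0)\le\eta$, as required.
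\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, item 3]
Let $\eps>0$, $\ell_0=0$ and $x_0=1/2$. For $n=0,1,\dots$, apply Lemma~\ref{lem:postpone} to $\ell_n$, $x_n$ and $\eta=\eps2^{-n-1}$, and call the resulting numbers $\ell_{n+1}$, $x_{n+1}$ and $D_n$. With all these numbers fixed, let $\pi_n$ be the strategy that the $n$-th application provides for $D'=D_{n+1}$.

Minimizer enters the $(x_0,D_0)$-menu $\{(1/2,D_0+1)\}$ at time $r$. If block $\ell_n$ begins at an $(x_n,D_n)$-menu, she plays $\pi_n$ until block $\ell_{n+1}$; otherwise she plays arbitrarily. With probability at least $1-\sum_n\eps2^{-n-1}=1-\eps$, every block $\ell_n$ begins at an $(x_n,D_n)$-menu. Such a play never enters the absorbing state $\top$.
\end{proof}

\begin{remark}
The lower bound also applies to strategies that respect the memory bound only with high probability, like those of \citet{HIN}. Let $\sigma$ have modes in $\N$, with $m_0=0$, and let $\sum_t1/f(t)=\infty$. Apply Theorem~\ref{thm:lower} to the strategy that replaces each mode $m_t\ge f(t)$ by $0$. It follows that Minimizer can make it arbitrarily unlikely that $\sigma$ reaches $\top$ while keeping $m_t<f(t)$ throughout.
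\end{remark}

\section{Uniform Strategies if the Sum Converges}\label{sec:upper}

Fix a concurrent game with a parity objective $W$. Let $Z(s)=A(s)\times B(s)\times S$ be the set of outcomes at $s$. For $h:Z(s)\to[0,1]$, $\alpha\in\dist(A(s))$ and $b\in B(s)$, write
\[
h[\alpha,b]=\sum_{a,s'}\alpha(a)\,p(s,a,b)(s')\,h(a,b,s').
\]
The following is a version of the auxiliary game of \citet{Martin}. We let the second player lower the promise, in order to cover Maximizer's rounding later on.

\begin{definition}[Promise game]
The \emph{promise game} is a non-stochastic turn-based game between Eve and Adam. Eve's positions are the pairs $(s,v)$ with $s\in S$ and a \emph{promise} $v\in(0,1]$. At $(s,v)$ she chooses $\alpha\in\dist(A(s))$ and $h:Z(s)\to[0,1]$ such that
\[
h[\alpha,b]\ge v\qquad\text{for all }b\in B(s).
\]
At the resulting position $(s,v,\alpha,h)$, Adam chooses an outcome $z=(a,b,s')$ and a number $v'$ with $0<v'\le h(z)$. The game continues at $(s',v')$. Each position has the color of its state, and Eve wins the plays that satisfy the parity condition.
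\end{definition}

Both players can always move: Eve can choose $h=1$, and a legal $h$ is positive somewhere. We use the following theorem of \citet{EJ} and \citet{Mostowski}; see \citet{GW} for a proof on arbitrary graphs.

\begin{theorem}[Positional determinacy]\label{thm:positional}
In a non-stochastic turn-based parity game on a graph of any cardinality without dead ends, the positions are partitioned into the winning regions of the two players. Each player has one memoryless deterministic strategy that wins from all positions in that player's region.
\end{theorem}

Fix such a strategy for Eve, and let $(\alpha_{s,v},h_{s,v})$ be its move at $(s,v)$. Plays that start in her region and follow this strategy stay in her region. If the stochastic game is turn-based, we may assume that every $\alpha_{s,v}$ is Dirac. Indeed, if Maximizer has a choice at $s$ then $B(s)$ is a singleton, so some single action satisfies Eve's constraint with the same $h$, and Adam's options depend only on $h$.

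The next lemma is one half of Martin's argument. We include the proof, since we need it for the modified game and for infinite action sets.

\begin{lemma}\label{lem:martin}
If $0<v<\val(s)$ then Eve wins from $(s,v)$.
\end{lemma}
\begin{proof}
Fix Adam's strategy from Theorem~\ref{thm:positional}. For $(s,v)$ in his region and $z\in Z(s)$, let $u_{s,v}(z)$ be the infimum of all $v'$ such that he answers some move of Eve at $(s,v)$ by $(z,v')$. If there is no such $v'$, let $u_{s,v}(z)=1$. We claim that
\begin{equation}\label{eq:martin}
\text{for all $\alpha\in\dist(A(s))$ and $\delta>0$ there is $b\in B(s)$ with }u_{s,v}[\alpha,b]<v+\delta.
\end{equation}
If this fails for $\alpha$ and $\delta$, then $\alpha$ and $h=\max\{u_{s,v}-\delta,0\}$ form a legal move. Adam's answer $(z,v')$ has $0<v'\le h(z)$, so $u_{s,v}(z)\le v'\le u_{s,v}(z)-\delta$, a contradiction.

Suppose that Adam wins from $(s_0,v_0)$. We show that $\val(s_0)\le v_0$, which proves the lemma. Let $\sigma$ be any Maximizer strategy and let $\delta_0,\delta_1,\ldots>0$. Minimizer maintains a position $(s_t,v_t)$ in Adam's region until she \emph{gives up}. At time $t$ she chooses her action by \eqref{eq:martin}, applied to $\delta_t$ and the mixed action that $\sigma$ prescribes for the current history. Let $z$ be the outcome. If $u_{s_t,v_t}(z)<1$, she picks $v_{t+1}<u_{s_t,v_t}(z)+\delta_t$ such that $(z,v_{t+1})$ is Adam's answer to some move at $(s_t,v_t)$. Otherwise she gives up, plays arbitrarily from then on, and sets $v_n=1$ for all $n>t$.

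Then $\Ex v_{t+1}\le\Ex v_t+2\delta_t$ for all $t$. Hence she gives up with probability at most $v_0+2\sum_t\delta_t$. If she never gives up, the positions $(s_t,v_t)$ belong to a play that follows Adam's winning strategy, so $W$ fails. As $\sum_t\delta_t$ can be arbitrarily small, $\val(s_0)\le v_0$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $\sum_t1/f(t)<\infty$ and $\eps>0$. In every countable concurrent game with a parity objective, Maximizer has an $f$-memory strategy with deterministic updates that is
\begin{enumerate}
\item $\eps$-optimal from every state, and
\item almost surely winning from every almost surely winning state.
\end{enumerate}
If the game is turn-based, the strategy can be chosen deterministic.
\end{theorem}
\begin{proof}
Assume $\eps<1$. Let $U$ be the set of almost surely winning states. We first arrange that $U$ cannot be left. Call an action at $s\in U$ \emph{safe} if, against every Minimizer action, the next state is in $U$ with probability $1$. An almost surely winning strategy is still almost surely winning after every history that has positive probability against some Minimizer strategy. After such histories it therefore uses only safe actions. So we may delete the unsafe actions at states in $U$, and these states remain almost surely winning. The function $\val$ is unchanged too, since Maximizer can switch to an almost surely winning strategy upon entering $U$. From now on we work in this restricted game and its promise game.

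Let $w(s)$ be the supremum of all $v$ such that Eve wins from $(s,v)$, or $0$ if there is none. By Lemma~\ref{lem:martin}, $w(s)\ge\val(s)$. A legal move stays legal when the promise is lowered, so Eve wins from $(s,v)$ whenever $0<v<w(s)$. Choose $T$ with $\sum_{t>T}1/f(t)\le\eps/2$, and let $\delta=\eps/(2T+2)$.

\medskip
\emph{The strategy.} At time $t$ the mode $m_t$ encodes the promise
\[
v_t=\begin{cases}m_t/f(t)&\text{if }m_t\ge1,\\(1-\delta)\,w(s_t)&\text{if }m_t=0.\end{cases}
\]
If $v_t>0$, Maximizer plays $\alpha_{s_t,v_t}$, and we put $\hat v_{t+1}=h_{s_t,v_t}(a_t,b_t,s_{t+1})$. If $v_t=0$, he plays some fixed action, and we put $\hat v_{t+1}=0$. The new mode is $m_{t+1}=0$ if $t<T$, and
\[
m_{t+1}=\min\bigl\{\lfloor\hat v_{t+1}f(t+1)\rfloor,\ f(t+1)-1\bigr\}\qquad\text{if }t\ge T.
\]
In the latter case
\begin{equation}\label{eq:round}
\hat v_{t+1}-\frac1{f(t+1)}\ \le\ \frac{m_{t+1}}{f(t+1)}\ \le\ \hat v_{t+1}.
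\end{equation}
Thus, if $m_{t+1}\ne0$, the step from $(s_t,v_t)$ to $(s_{t+1},v_{t+1})$ consists of Eve's prescribed move and a legal answer of Adam. By induction, $(s_t,v_t)$ is in Eve's region whenever $v_t>0$. So we have defined an $f$-memory strategy, which is deterministic in turn-based games. Moreover, $W$ does not depend on finite prefixes, and therefore
\begin{equation}\label{eq:resets}
\text{every play in which $m_t=0$ holds only finitely often is in $W$.}
\end{equation}

\medskip
\emph{Analysis.} Fix a start state $s_0$ and a Minimizer strategy, and let $\mathcal F_t$ denote the history up to time $t$. Eve's constraint gives $\Ex(\hat v_{t+1}\mid\mathcal F_t)\ge v_t$. Also $\hat v_{t+1}\le w(s_{t+1})$, because if $\hat v_{t+1}>0$ then Adam could move to $(s_{t+1},\hat v_{t+1})$. For $t<T$ we thus have $v_{t+1}\ge\hat v_{t+1}-\delta$, and so
\begin{equation}\label{eq:wait}
\Ex v_T\ \ge\ w(s_0)-(T+1)\delta\ \ge\ \val(s_0)-\eps/2.
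\end{equation}

Now fix $t\ge T$. For $n\ge t$ let $C_n$ be the event that $m_{t+1},\dots,m_n$ are all nonzero, and let $Y_n=v_n\one[C_n]$. In particular $Y_t=v_t$. On $C_n$ we have $Y_{n+1}=m_{n+1}/f(n+1)$, and outside $C_n$ we have $Y_{n+1}=Y_n=0$. So \eqref{eq:round} gives $\Ex(Y_{n+1}\mid\mathcal F_n)\ge Y_n-1/f(n+1)$. Since $Y_n\le\one[C_n]$, letting $n\to\infty$ yields
\begin{equation}\label{eq:survive}
\Prob(m_n\ne0\text{ for all }n>t\mid\mathcal F_t)\ \ge\ v_t-\eps/2.
\end{equation}
Item 1 follows from \eqref{eq:resets}, \eqref{eq:wait} and \eqref{eq:survive} with $t=T$.

For item 2 let $s_0\in U$. The play stays in $U$, where $w=1$. Whenever $t\ge T$ and $m_t=0$ we have $v_t=1-\delta$, so by \eqref{eq:survive} the mode returns to $0$ with conditional probability at most $\delta+\eps/2\le\eps<1$. Hence it almost surely returns only finitely often, and \eqref{eq:resets} applies.
\end{proof}

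This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
Item 2 of Theorem~\ref{thm:upper} does not extend from almost surely winning strategies to all optimal strategies. \citet[Section~9.1]{KMST} give a reachability game that has an optimal Maximizer strategy, but none with a step counter and finite memory. Their argument only uses that there are finitely many modes at time $2$, so it applies to every $f$.
\end{remark}

\section{Slow Growth Suffices for Finite Minimizer Action Sets}\label{sec:finite}

The growth rate in Theorem~\ref{thm:main} is caused by Minimizer's infinite branching. Without it, Maximizer only needs an arbitrarily coarse record of the colors seen so far.

\begin{theorem}\label{thm:finite}
Let $f(t)\to\infty$. Consider a countable concurrent game with a parity objective in which all sets $B(s)$ are finite. For every state $s_0$ and every $\eps>0$, Maximizer has an $f$-memory strategy with deterministic updates that is $\eps$-optimal from $s_0$. If the game is turn-based, the strategy can be chosen deterministic.
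\end{theorem}
\begin{proof}
We may assume $\val(s_0)>\eps$. Let $\kappa$ be the number of colors. Choose $0<t_0<t_1<\cdots$ such that $f(t)\ge\kappa^{k+1}$ for all $t\ge t_k$, and call $\{t_k,\dots,t_{k+1}-1\}$ \emph{phase} $k$. The \emph{summary} of a sequence $s_0\cdots s_t$ lists, for each phase that has begun, the least color seen in it so far. There are at most $f(t)$ possible summaries at time $t$, and they can be updated deterministically. They are Maximizer's memory modes.

We build a tree whose nodes are triples $(t,s,c)$ of a time, a state and a summary, with finitely many nodes for each $t$. Each node gets a promise $v$ such that Eve wins from $(s,v)$. The root consists of time $0$, the state $s_0$ and the empty summary. It gets the promise $\val(s_0)-\eps/2$, as Lemma~\ref{lem:martin} allows.

For a node $\nu=(t,s,c)$ with promise $v$, write $(\alpha_\nu,h_\nu)=(\alpha_{s,v},h_{s,v})$. As $B(s)$ is finite, there is a finite set $Z_\nu\subseteq Z(s)$ that contains the outcome with probability at least $1-\eps2^{-t-2}$, under $\alpha_\nu$ and any Minimizer action. For each $z=(a,b,s')\in Z_\nu$ with $h_\nu(z)>0$, the node $\nu$ \emph{proposes} the number $h_\nu(z)$ to the triple $(t+1,s',c')$, where $c'$ is the update of $c$ by $s'$. The nodes at time $t+1$ are the triples that receive a proposal. The promise of such a node is the largest of its finitely many proposals, and its parent is one node that made this proposal. By construction, the states and promises along any branch follow Eve's winning strategy. Also, the summary in a node is the summary of the states on the path from the root to it.

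Maximizer plays $\alpha_\nu$ if the current time, state and summary form a node $\nu$, and some fixed action otherwise. Let $Y_t$ be the promise of the current triple if all triples up to time $t$ have been nodes, and let $Y_t=0$ if not. Against every Minimizer strategy, $\Ex Y_{t+1}\ge\Ex Y_t-\eps2^{-t-2}$. So with probability at least $\val(s_0)-\eps$, all triples $\nu_0,\nu_1,\dots$ of the play are nodes.

It remains to show that such a play is winning. The nodes $\nu_t$ need not form a branch, but together with their ancestors they form an infinite, finitely branching tree. By K\"onig's lemma this tree has an infinite branch. The branch satisfies the parity condition, since it follows Eve's strategy. Its node at time $t_{k+1}$ lies on the path from the root to some $\nu_t$, so the summaries in these two nodes agree on the phases $0,\dots,k$. Hence the branch and the play have the same least color in every phase. The least infinitely recurring color is the limit inferior of these colors, so the play satisfies the parity condition too.
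\end{proof}

\section{Conclusion and Outlook}

The questions from Section~\ref{sec:intro} have the following answers.
\begin{description}
\item[Q1.] Slowly growing memory is not enough. In the ticket game, a step counter plus $f(t)$ private modes is useless whenever $\sum_t1/f(t)=\infty$ (Theorem~\ref{thm:lower}).
\item[Q2.] Every other $f$ is enough, in all countable concurrent games and for all parity objectives (Theorem~\ref{thm:upper}). By this measure, reachability is already as hard as parity.
\item[Q3.] With finite Minimizer action sets, any $f$ that tends to infinity is enough for parity objectives (Theorem~\ref{thm:finite}). So the co-B\"uchi lower bound of \citet{KMST} does not extend to any such $f$.
\end{description}
All strategies in this paper get the step counter for free. We leave open how fast the memory has to grow when there is no step counter, so that any timekeeping must be done within the $f(t)$ modes.

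\end{document}
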